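# Reconstruction of étale groupoids with nilpotent isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsen, Ruiz, Sims and Tomforde reconstruct a graded étale groupoid from its C\*-algebra and diagonal when the interior of its trivially graded isotropy is torsion-free abelian. We extend this to torsion-free nilpotent isotropy of class two. The groupoid is always recovered up to adjoining roots of commutators, and it is recovered exactly under an arithmetic condition that is vacuous for abelian groups. We assume no countability, and we place hypotheses on only one of the two groupoids. Counterexamples show that the arithmetic condition cannot be dropped and that class two is best possible.

## 1. Results

Groupoids are locally compact, Hausdorff and étale unless stated otherwise. A *grading* of $G$ is a continuous cocycle $c$ into a fixed discrete group $\Gamma$. Put $X=G^{(0)}$ and $G_x=s^{-1}(x)$, and let
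$$\mathcal I=\{\gamma\in G: r(\gamma)=s(\gamma),\ c(\gamma)=e\}^\circ .$$
This is an open normal bundle of groups $\mathcal I_x$. Primes denote the same objects for a second graded groupoid $(G',c')$.

We regard elements of $C_r^*(G)$ as continuous functions on $G$, multiplied by convolution [Re1, II.4.2]. Let $C_r^*(G)_g$ consist of those vanishing off $c^{-1}(g)$. An *isomorphism of graded pairs* is a \*-isomorphism $\phi:C_r^*(G')\to C_r^*(G)$ with
$$\phi(C_0(X'))=C_0(X),\qquad \phi(C_r^*(G')_g)=C_r^*(G)_g\quad(g\in\Gamma).$$
The spaces $C_r^*(G)_g$ are the spectral subspaces of the coaction induced by $c$, so the second condition is the equivariance condition of [CRST]. Every graded groupoid isomorphism induces such a $\phi$.

### Previous results

Renault [Re2] proved the converse for ungraded, second-countable, effective groupoids. In that case countability was later removed [KM, Ra]. To my knowledge, the best general C\*-algebraic result allowing nontrivial $\mathcal I$ is the following.

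> **Theorem** [CRST, Theorem 6.2]. Suppose $G$ and $G'$ are second countable and all fibres of $\mathcal I$ and $\mathcal I'$ are torsion-free abelian. Then an isomorphism of graded pairs yields a graded isomorphism $G'\cong G$.

Steinberg [St] allows nonabelian isotropy, but for isomorphisms of uncompleted algebras. For groupoids with one unit, the problem is C\*-superrigidity of groups. Eckhardt and Raum [ER] proved this for finitely generated torsion-free nilpotent groups of class two, and asked about extensions beyond finite generation. Omland [Om] proved it for free nilpotent groups. Curda, Hua and Slutsky [CHS] recently showed that torsion-freeness alone does not suffice.

### New results

Let $\mathcal N$ be the class of torsion-free nilpotent groups of class at most two. Write $[a,b]=aba^{-1}b^{-1}$. For $H\in\mathcal N$ put
$$W=W(H)=\{h: h^n\in[H,H]\text{ for some }n\ge1\},\qquad V=V(H)=H/W.$$
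The subgroup $W$ is central, and we often write it additively. The quotient $V$ is torsion-free abelian. With $W_{\mathbb Q}=W\otimes\mathbb Q$, let
$$H^\sharp=(H\times W_{\mathbb Q})/\{(w,-w):w\in W\}.$$
This is a central extension of $V$ by $W_{\mathbb Q}$. It contains $H$ and is functorial in $H$.

**Definition.** A group $H\in\mathcal N$ is *saturated* if, for every prime $p$ and every homomorphism $\chi:W\to\mathbb F_p$, the alternating form $\chi([\cdot,\cdot])$ on $V\otimes\mathbb F_p$ has rank less than $2(p-1)$.

Here are some examples.

- Torsion-free abelian groups are saturated. So is every $H\in\mathcal N$ with $W$ divisible, such as a rational Heisenberg group.
- For $k\ge1$, the group $H_k=\langle x,y,z\mid [x,y]=z^k,\ z\text{ central}\rangle$ is saturated exactly when $k$ is even.
- Every finitely generated $H\in\mathcal N$ has a saturated subgroup of finite index. Take the preimage of $NV$, where $N$ is the product of the primes $p\le1+\frac12\operatorname{rank}V$.

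The construction $H^\sharp$ extends to groupoids. Suppose every $\mathcal I_x$ is in $\mathcal N$. Then $\mathcal W=\bigsqcup_xW(\mathcal I_x)$ is normal in $G$. It is open, because a relation $w^n=\prod[a_i,b_i]$ persists along local sections. Let $G^\sharp$ consist of formal products $\gamma\zeta$, with $\gamma\in G$ and $\zeta\in W(\mathcal I_{s(\gamma)})_{\mathbb Q}$, subject to
$$(\gamma w)\zeta=\gamma(w+\zeta)\quad(w\in\mathcal W),\qquad (\gamma\zeta)(\eta\zeta')=\gamma\eta\,(\eta^{-1}\zeta\eta+\zeta').$$
The basic open sets are the images of the maps $y\mapsto\gamma(y)(w(y)/n)$, where $\gamma(\cdot)$ and $w(\cdot)$ are continuous local sections of $s$ in $G$ and $\mathcal W$. Then $G^\sharp$ is a graded étale groupoid, possibly non-Hausdorff, which contains $G$ as an open subgroupoid. If $\mathcal I$ is abelian, then $G^\sharp=G$.

**Theorem A.** *Let $(G,c)$ be a graded groupoid with $\mathcal I_x\in\mathcal N$ for all $x$, and let $(G',c')$ be any graded groupoid. Let $\phi:C_r^*(G')\to C_r^*(G)$ be an isomorphism of graded pairs, inducing the homeomorphism $h:X'\to X$.*

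1. *All fibres of $\mathcal I'$ are in $\mathcal N$, and $h$ extends to a graded isomorphism $G'^\sharp\to G^\sharp$ carrying $\mathcal W'$ onto $\mathcal W$.*
2. *The map $h$ extends to a graded isomorphism $G'\to G$ if either of the following holds:*
   - *(a) every $\mathcal I_x$ is saturated;*
   - *(b) $\mathcal W\cong X\times\mathbb Z^d$ as a group bundle, and conjugation by $G$ fixes the $\mathbb Z^d$ coordinate.*

Case (a) contains the theorem of [CRST]. Case (b) contains both that theorem ($d=0$) and the superrigidity theorem of [ER] ($X$ a point).

**Theorem B.** *Let $H$ be either $H_k$ with $k$ odd, or any nilpotent group not in $\mathcal N$. Then there are two non-isomorphic ungraded groupoids, with every $\mathcal I_x\cong H$, whose reduced C\*-algebras admit a diagonal-preserving isomorphism. They are second countable if $H$ is countable.*

So reconstruction holds for all groupoids with interior isotropy $H_k$ if and only if $k$ is even. For a divisible torsion-free nilpotent group, it holds if and only if the class is at most two.

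**Corollary C.** *Let $H\in\mathcal N$.*

1. *If $H'$ is any discrete group with $C_r^*(H')\cong C^*(H)$, then $H'\in\mathcal N$ and $H'^\sharp\cong H^\sharp$. If $H$ is saturated or $W(H)$ is finitely generated, then $H'\cong H$.*
2. *If $H$ is finitely generated and acts minimally on $X$, then the pair $(C_0(X)\rtimes H,C_0(X))$ determines $X\rtimes H$ among all groupoids. No freeness is required.*

I do not know whether the bound $2(p-1)$ is optimal for odd $p$, or whether every group in $\mathcal N$ is C\*-superrigid.

The use of homotopy classes of unitaries in the isotropy fibres comes from [CRST]. The use of Elliott's trace formula for class-two groups comes from [ER]. The main new tool is a natural homomorphism $U(C^*H)\to H^\sharp$, whose denominators are controlled by Bernoulli numbers.

## 2. From unitaries to group elements

Write $U_0$ for the identity component of a unitary group, and $\simeq$ for homotopy of unitaries. We use the following classical fact [HM, Theorem 8.57].

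> **(Ab)** If $V$ is torsion-free abelian, then $\widehat V$ is connected and $V\to U(C^*V)/U_0$ is an isomorphism.

For $H\in\mathcal N$, let $q:C^*H\to C^*V$ be the quotient map.

**Proposition 2.1.** *For $H\in\mathcal N$ there is a homomorphism $\rho:U(C^*H)\to H^\sharp$ with the following properties.*

- **(R1)** *$\rho$ is trivial on $U_0$ and is the identity on $H$.*
- **(R2)** *The image of $\rho(u)$ in $V$ is the element homotopic to $q(u)$.*
- **(R3)** *$\rho\circ j=j^\sharp\circ\rho$ for every homomorphism $j$ between groups in $\mathcal N$.*
- **(R4)** *If $H$ is saturated, then $\rho$ takes values in $H$.*

*For groups equipped with a finite ordered basis of $W$, there is also a homomorphism $\rho_0:U(C^*H)\to H$. It satisfies (R1) and (R2), and it satisfies (R3) for homomorphisms carrying the chosen basis to the chosen basis.*

### Two tools

Let $E$ be a finite-dimensional real vector space, and let $\Theta$ be a linear map from $E$ to the skew-symmetric $\nu\times\nu$ matrices. For compact convex $Y\subset E$, let $A_Y$ be the universal C\*-algebra generated by a central unital copy of $C(Y)$ and unitaries $u_1,\dots,u_\nu$ with
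$$u_ku_l=e^{2\pi i\Theta(\cdot)_{kl}}u_lu_k .$$
Its fibres $A_\theta$ are noncommutative tori. Let $\tau_\theta$ be the canonical trace on $A_\theta$, pulled back to $A_Y$ and extended unnormalised to matrices. For $J\subset\{1,\dots,\nu\}$ of even size, $\operatorname{pf}\Theta_J$ is the Pfaffian of the corresponding principal submatrix, with $\operatorname{pf}\Theta_\emptyset=1$.

**Lemma 2.2** (Elliott [El]). *Each evaluation $A_Y\to A_\theta$ is an isomorphism on K-theory. For each $\xi\in K_0(A_Y)$ there are integers $n_J$ such that*
$$\tau_\theta(\xi)=\sum_Jn_J\operatorname{pf}\Theta(\theta)_J\qquad\text{for all }\theta\in Y.$$

*Proof.* We include the argument because it matters that the $n_J$ do not depend on $\theta$. The algebra $A_Y$ is an iterated crossed product of $C(Y)$ by $\mathbb Z$. The first claim therefore follows from the Pimsner–Voiculescu sequence and the five lemma.

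By the first claim, it suffices to treat the universal family over all skew-symmetric matrices. There, transporting a class $\xi\in K_0(A_0)=\bigwedge^{\rm even}\mathbb Z^\nu$ and taking traces gives a continuous function $g_\xi(\Theta)$. An injective integer matrix $T$ induces a continuous family of trace-preserving embeddings $A_{T^t\Theta T}\to A_\Theta$. Hence
$$g_{T_*\xi}(\Theta)=g_\xi(T^t\Theta T).$$
Suppose $\nu$ is even and $\xi$ is the top class. Then $g_\xi(T^t\Theta T)=\det(T)g_\xi(\Theta)$. This extends to invertible rational $T$, and by continuity to all real $T$. So $g_\xi=g_\xi(\Omega)\operatorname{pf}$, where $\Omega$ is the standard symplectic matrix of Pfaffian one. The constant is an integer because $A_\Omega=C(\mathbb T^\nu)$. In general, each standard basis element of $\bigwedge^{\rm even}\mathbb Z^\nu$ is the top class of a coordinate subgroup. ∎

The second tool is the de la Harpe–Skandalis integral [HS]. For a trace $\tau$ and a piecewise smooth path $(v_t)$ of unitary matrices, it is
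$$\frac1{2\pi i}\int_0^1\tau(\dot v_tv_t^*)\,dt.$$
It is additive under pointwise products of paths. On a loop it equals the trace of the $K_0$-class given by Bott periodicity.

### Proof of Proposition 2.1

In Steps 1–3 the groups are finitely generated. Choose $x_1,\dots,x_\nu\in H$ lifting a basis of $V$, and put
$$E=\operatorname{Hom}(W,\mathbb R),\qquad \Lambda=\operatorname{Hom}(W,\mathbb Z),\qquad \Theta(\theta)_{kl}=\theta([x_k,x_l]).$$
Map $C^*H$ to $A_Y$ by $x_k\mapsto u_k$ and $w\mapsto(\theta\mapsto e^{2\pi i\theta(w)})$. At every $m\in\Lambda$, the resulting map to $A_m=C^*V$ is $q$. Let
$$U_q=\{v\in U(C^*H):q(v)=1\}.$$

**Step 1: a polynomial attached to $v\in U_q$.** Let $m\in Y\cap\Lambda$. By Lemma 2.2, the kernel of $A_Y\to A_m$ has zero K-theory. So there is a piecewise smooth path of unitary matrices over $A_Y$, from $1$ to $v\oplus1$, which is constantly $1$ in the fibre at $m$. Call such a path *based at $m$*, and let $\Delta_v^m(\theta)$ be its integral against $\tau_\theta$.

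Two paths based at $m$ differ by a loop whose $K_0$-class vanishes at $m$, and hence is zero. So $\Delta_v^m$ does not depend on the path. Enlarging $Y$ defines it on all of $E$. Write $\Delta_v=\Delta_v^0$.

Translation by $m\in\Lambda$ identifies $A_Y$ with $A_{Y-m}$, compatibly with the maps from $C^*H$. Therefore $\Delta_v^{-m}(\theta)=\Delta_v(\theta+m)$. A path based at $-m$ and a path based at $0$ differ by a loop, so Lemma 2.2 gives
$$\Delta_v(\theta+m)-\Delta_v(\theta)=\sum_Jn_J\operatorname{pf}\Theta(\theta)_J,\tag{1}$$
with integers $n_J$ depending on $v$ and $m$. The polynomials obtained from different large balls $Y$ agree on an open set, so (1) holds on all of $E$.

Let $P_v=\Delta_v|_\Lambda$. Then $P_v(0)=0$, and taking $\theta=0$ in (1) shows that $P_v$ is integer-valued. By (1), all sufficiently high differences of $P_v$ vanish. Hence $P_v$ is a polynomial with rational coefficients. Define
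$$\ell(v)\in\operatorname{Hom}(\Lambda,\mathbb Q)=W_{\mathbb Q}$$
to be its homogeneous part of degree one.

**Step 2: properties of $P_v$.**

(i) We have $P_{vv'}=P_v+P_{v'}$, and $P_{uvu^*}=P_v$ for $u\in U(C^*H)$. This follows by multiplying or conjugating paths.

(ii) For $w\in W$ we have $P_w(m)=m(w)$. Use the path $e^{2\pi it\theta(w)}$.

(iii) If $v\in U_q\cap U_0(C^*H)$, then $P_v=0$. Write $v=\prod_ke^{2\pi ia_k}$ with $a_k$ self-adjoint. The function $\sum_kq(a_k)$ on the connected space $\widehat V$ is integer-valued, so it is constant. After subtracting this integer from $a_1$, the path $\prod_ke^{2\pi ita_k}$ lies in $U_q$. It is therefore constant in the fibre at every $m\in\Lambda$.

(iv) For a homomorphism $j:H\to H'$ we have $P_{j(v)}=P_v\circ j^*$, where $j^*:E'\to E$ is dual to $j|_W$. Indeed, $j$ extends to a map $A_{j^*Y'}\to A'_{Y'}$ compatible with evaluations, and this map preserves paths based at $0$. Let $m'\in\Lambda'$. In the fibre at $j^*m'$, a path for $v$ is a loop over $C(\widehat V)$. The numbers $P_v(j^*m')$ and $P_{j(v)}(m')$ are its integrals against two states of $C(\widehat V)$. They agree, because every state induces the rank map on $K_0(C(\widehat V))$.

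**Step 3: definition of $\rho$.** By (Ab), and because $q$ maps $U_0$ onto $U_0$, every unitary $u$ is homotopic to $hv$ for some $h\in H$ and $v\in U_q$. Put
$$\rho(u)=h\,\ell(v)\in H^\sharp.$$
If $hv\simeq h'v'$, then $w=h^{-1}h'$ lies in $W$ and $v\simeq wv'$. By (i)–(iii), $\ell(v)=w+\ell(v')$, so $\rho$ is well defined. It is a homomorphism by (i). Properties (R1) and (R2) are immediate, and (R3) follows from (iv).

Given a basis $e_1,\dots,e_d$ of $W$, define $\rho_0$ in the same way, replacing $\ell(v)$ by $\sum_iP_v(e_i^*)e_i\in W$. The same arguments prove its stated properties.

**Step 4: arbitrary $H$.** The group $U(C^*H)/U_0$ is the direct limit of the groups $U(C^*L)/U_0$ over finitely generated $L\le H$. By (R3), the maps $\rho$ for these subgroups define $\rho$ for $H$, and (R1)–(R3) persist. For $\rho_0$, use the cofinal family of subgroups $L$ with $W(L)=W(H)$.

**Step 5: integrality.** Let $H$ be saturated. Apply Step 1 to a finitely generated $L\le H$ and to $v\in U_q\subset C^*L$. We must show that $\ell(v)\in W(H)$.

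Fix $m\in\operatorname{Hom}(W(L),\mathbb Z)$, and consider the polynomial $f(n)=P_v(nm)$. By (1),
$$f(n+1)-f(n)=\sum_{j\le\nu/2}a_jn^j,\qquad a_j=\sum_{|J|=2j}n_J\operatorname{pf}\Theta(m)_J\in\mathbb Z.$$
The linear coefficient of the polynomial $\sum_{k=0}^{n-1}k^j$ is the Bernoulli number $B_j$, with $B_1=-\frac12$. Hence
$$m(\ell(v))=\sum_ja_jB_j.\tag{2}$$
By the von Staudt–Clausen theorem, the denominator of $B_j$ is square-free and involves only primes $p\le j+1$. So there is a square-free $N$, depending only on $\nu$, such that $w=N\ell(v)$ lies in $W(L)$.

Let $p$ divide $N$, and let $\chi:W(H)\to\mathbb F_p$ be a homomorphism. Choose $m$ lifting $\chi|_{W(L)}$. By saturation, $\Theta(m)$ has rank less than $2(p-1)$ modulo $p$. Hence $p\mid a_j$ for all $j\ge p-1$. By (2), $m(\ell(v))$ is $p$-integral, so $\chi(w)=0$.

As $\chi$ was arbitrary, $w\in pW(H)$. This holds for every $p\mid N$, so $w\in NW(H)$. This proves (R4). ∎

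## 3. Two lemmas on group C\*-algebras

**Lemma 3.1.** *Let $H\in\mathcal N$, let $K$ be a torsion-free discrete group, and let $\pi:C^*H\to C_r^*K$ be a surjective \*-homomorphism. Then $K\in\mathcal N$.*

*Proof.* The algebra $C_r^*K$ is nuclear, so $K$ is amenable. Let $F$ be the normal subgroup of elements with finite conjugacy class. It is abelian, and the centre of $C^*K$ lies in $C^*F$ [ER, §2.2].

For $g,h\in H$, the commutator $\pi([g,h])$ is central, and the trivial character of $K$ takes the value $1$ on it. It therefore maps to $1$ in $C^*(K/F)$. So $K/F$ is abelian, and it remains to show that $F$ is central.

Suppose it is not. By Maschke's theorem, $F\otimes\mathbb Q$ is a direct sum of simple $\mathbb QK$-modules, on each of which $K$ acts through a finite group. Choose a nontrivial summand $S$. Divide $K$ and $F$ by the kernel of $F\to S$, obtaining $\bar K$ and $\bar F\subset S$. The centraliser $C$ of $\bar F$ in $\bar K$ is normal, has finite index $n$, and contains $\bar F$.

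Conjugation by $\bar K$ changes elements $a,b\in C$ only by factors in $\bar F$, which is central in $C$. So $[a,b]\in\bar F$ is a fixed vector of $S$, and is therefore trivial. Thus $C$ is abelian.

Choose $k\in\bar K$ and $f\in\bar F$ with $[k,f]\ne1$. This element has infinite order, so some homomorphism $\psi:C\to\mathbb R$ is nonzero on it. The representations $\sigma_t=\operatorname{Ind}_C^{\bar K}e^{it\psi}$ form a continuous path of $n$-dimensional representations of $K$. The image of $\sigma_0$ is commutative, because $\bar K/C$ is abelian. For small $t\neq0$ the image of $\sigma_t$ is not commutative, because $\sigma_t([k,f])\ne1$.

On the other hand, for $g,h\in H$ the matrix $z_t=\sigma_t\pi([g,h])$ commutes with $\sigma_t\pi(g)$ and $\sigma_t\pi(h)$. Taking determinants on its eigenspaces gives $z_t^{n!}=1$. Since $z_0=1$, continuity forces $z_t=1$ for all $t$. So every $\sigma_t$ has commutative image, a contradiction. ∎

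**Lemma 3.2.** *Let $H,H'\in\mathcal N$, and let $\phi:C^*H'\to C^*H$ be an isomorphism. Let $\rho:U(C^*H)\to H^\sharp$ be any homomorphism satisfying (R1) and (R2). Then $\kappa=\rho\circ\phi|_{H'}$ maps $W'$ isomorphically onto $W$ and induces an isomorphism $V'\to V$.*

*Proof.* Twisting $\phi$ by a character of $H'$ does not change $\kappa$. So we may assume that $\phi$ intertwines the trivial characters. In the character space of $C^*H$, the component of the trivial character is $\widehat V$, and likewise for $H'$. Hence $\phi$ descends to an isomorphism $C^*V'\to C^*V$. By (Ab) and (R2), $\kappa$ induces an isomorphism $V'\to V$.

Let $Z$ and $Z'$ be the centres of $H$ and $H'$. A noncentral element $h$ has infinitely many conjugates $[g,h]^nh$, for suitable $g$. So the centres of the two algebras are $C^*Z$ and $C^*Z'$. By (Ab) and (R1), $\kappa$ restricts to an isomorphism $Z'\to Z$. Finally, $W=\ker(Z\to V)$ and $W'=\ker(Z'\to V')$. ∎

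## 4. Proof of Theorem A

We begin with notation valid for any graded groupoid. For $\gamma\in G_x$, let $y\mapsto\gamma(y)$ be a continuous local section of $s$ through $\gamma$. Its germ at $x$ is unique. A *bump at $\gamma$* is a function $n\in C_c(B)$ equal to $1$ near $\gamma$, where $B$ is an open bisection on which $c$ is constant.

For a subgroup $L$ of an isotropy group, restriction $a\mapsto a|_L$ is a contraction $C_r^*(G)\to C_r^*(L)$, since it is a compression of a regular representation.

Let $M$ be the commutant of $C_0(X)$ in $C_r^*(G)_e$. The set where a continuous function is nonzero is open, so $M$ consists exactly of the elements vanishing off $\mathcal I$. The restrictions $\pi_x:M\to C_r^*(\mathcal I_x)$ are jointly faithful \*-homomorphisms. Hence $\|a\|=\sup_x\|\pi_x(a)\|$ for $a\in M$.

Put $J_x=\overline{C_0(X\setminus\{x\})M}\subset\ker\pi_x$. Bumps supported in $\mathcal I$ define a unitary representation of $\mathcal I_x$ in the unital algebra $M/J_x$. Its composition with $\pi_x$ is the regular representation. In particular, $\pi_x$ is surjective.

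**Lemma 4.1.** *Suppose every $\mathcal I_x$ is in $\mathcal N$. Then $x\mapsto\|\pi_x(a)\|$ is upper semicontinuous for each $a\in M$, and $\ker\pi_x=J_x$.*

*Proof.* Let $\omega$ be an ultrafilter on $X$ converging to $x$, and put
$$L=\{\gamma\in G_x:\gamma(y)\in\mathcal I_y\text{ for }\omega\text{-almost all }y\}.$$
This is a subgroup of the isotropy group at $x$, and it contains $\mathcal I_x$. For $\gamma,\eta\in L$, we have $(\gamma\eta)(y)=\gamma(y)\eta(y)$ for almost all $y$. A triple commutator in $L$ is therefore a limit of units. Since $G$ is Hausdorff, it is a unit. Thus $L$ is nilpotent, and hence amenable.

It follows that the C\*-seminorm $\sum b_\gamma\gamma\mapsto\lim_\omega\|\sum b_\gamma\gamma(y)\|_{C_r^*(\mathcal I_y)}$ on $\mathbb CL$ is dominated by the reduced norm.

Let $b\in C_c(G)$. For $y$ near $x$, the function $b|_{G_y}$ is supported on the finitely many distinct points $\gamma(y)$ with $\gamma\in G_x\cap\operatorname{supp}b$. Also $b(\gamma(y))\to b(\gamma)$. Hence
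$$\lim_\omega\big\|b|_{\mathcal I_y}\big\|\le\big\|b|_L\big\|.$$
By density this holds for all $b\in C_r^*(G)$. For $b\in M$, the right side equals $\|\pi_x(b)\|$. This proves upper semicontinuity.

Now let $\pi_x(a)=0$. Choose $f\in C_c(X)$ with $0\le f\le1$ and $f(x)=1$. Then $a-fa\in J_x$, and $\|fa\|\to0$ as the support of $f$ shrinks to $x$. So $a\in J_x$. ∎

We now prove the theorem. Identify $X'$ with $X$ through $h$, so that $\phi$ is the identity on $C_0(X)$. Then $\phi(M')=M$ and $\phi(J'_x)=J_x$.

**Step 1: the isotropy of $G'$.** By Lemma 4.1, $M'/J'_x\cong M/J_x\cong C^*(\mathcal I_x)$. The C\*-algebra of a torsion-free nilpotent group has no nontrivial projections [KT]. A nontrivial finite subgroup of $\mathcal I'_x$ would give such a projection in $M'/J'_x$, by averaging. So $\mathcal I'_x$ is torsion-free.

The algebra $C_r^*(\mathcal I'_x)$ is a quotient of $M'/J'_x$, so Lemma 3.1 gives $\mathcal I'_x\in\mathcal N$. Lemma 4.1 now applies to $G'$ too. Thus $\phi$ induces isomorphisms
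$$\phi_x:C^*(\mathcal I'_x)\to C^*(\mathcal I_x).$$

**Step 2: a homomorphism $\kappa:G'\to G^\sharp$.** For $\eta\in G$ and $u\in U(C^*\mathcal I_{s(\eta)})$, write $\eta u$ for the function $\eta k\mapsto u(k)$ on $\eta\mathcal I_{s(\eta)}$, extended by zero. These functions form an abstract groupoid $\mathcal U$ under convolution:
$$(\eta_1u_1)(\eta_2u_2)=\eta_1\eta_2\,(\eta_2^{-1}u_1\eta_2)u_2.$$
By (R1) and (R3), the formula $\tilde\rho(\eta u)=\eta\rho(u)$ gives a well-defined homomorphism $\tilde\rho:\mathcal U\to G^\sharp$.

Let $\gamma\in G'_x$, and let $n\in C_c(B)$ be a bump at $\gamma$. Put
$$\alpha=r\circ(s|_B)^{-1},\qquad b=\phi(n),\qquad O=\{\eta\in G:b(\eta)\ne0\}.$$
Applying $\phi$ to the corresponding identities for $n$ gives
$$b^*b=n^*n,\qquad bb^*=nn^*,\qquad fb=b\,(f\circ\alpha)\quad(f\in C_c(r(B))).\tag{3}$$
Therefore each $\eta\in O$ has source in $s(B)$ and range in $r(B)$, and
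$$r(\eta)=\alpha(s(\eta)),\qquad c(\eta)=c'(\gamma).\tag{4}$$
The second equality holds because $\phi$ is graded. The set $O^{-1}O$ is open and $\alpha$ is injective, so $O^{-1}O\subset\mathcal I$.

Since $b^*b(x)=1$, we can choose $\eta\in O\cap G_x$. Let $n_1$ be a bump at $\eta$ supported in $O$, and put $a=n_1^*b\in M$. By (3), both $a^*a$ and $aa^*$ are functions on $X$ equal to $1$ near $x$. So for $y$ near $x$, the element $\pi_y(a)$ is unitary, and
$$b|_{G_y}=\eta(y)\,\pi_y(a)\in\mathcal U.\tag{5}$$

Define $\Phi(\gamma)=\phi(n)|_{G_x}$. Two bumps at $\gamma$ agree after right multiplication by some $f\in C_c(X)$ with $f(x)=1$, so $\Phi$ is well defined. A product of bumps at composable elements is a bump at their product. Together with (4) and the convolution formula, this shows that $\Phi:G'\to\mathcal U$ is a homomorphism.

Put $\kappa=\tilde\rho\circ\Phi$. It fixes the units and preserves the grading. On $\mathcal I'_x$ it equals $\rho\circ\phi_x$.

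**Step 3: continuity.** By (5), $\kappa(\gamma(y))=\eta(y)\rho(\pi_y(a))$ for $y$ near $x$. So it suffices to show that $y\mapsto\rho(\pi_y(a))$ is continuous near $x$.

Choose a finitely generated $L\le\mathcal I_x$, a unitary $v\in C^*L$ and an element $v_0\in\mathbb CL$ with
$$\|v-\pi_x(a)\|<\tfrac14,\qquad\|v-v_0\|<\tfrac14.$$
The group $L$ is finitely presented. So local sections through its generators define homomorphisms $j_y:L\to\mathcal I_y$ for $y$ near $x$, and each map $y\mapsto j_y(l)$ is continuous.

A linear combination of bumps gives $a_0\in M$ with $\pi_y(a_0)=j_y(v_0)$ near $x$. By Lemma 4.1, $\|\pi_y(a-a_0)\|<\frac12$ near $x$. Hence $\|\pi_y(a)-j_y(v)\|<1$ there, and these two unitaries are homotopic. Write $\rho(v)=l\,(w/N)$ with $l\in L$ and $w\in W(L)$. By (R1) and (R3),
$$\rho(\pi_y(a))=j_y(l)\,(j_y(w)/N).$$
This is a continuous section of $G^\sharp$.

**Step 4: bijectivity.** By Lemma 3.2, $\kappa$ maps $\mathcal W'$ bijectively onto $\mathcal W$. So it extends to a continuous homomorphism
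$$\kappa^\sharp:G'^\sharp\to G^\sharp,\qquad \gamma\,(w/N)\mapsto\kappa(\gamma)\,(\kappa(w)/N).$$
By Lemma 3.2 and the five lemma, each map $(\mathcal I'_x)^\sharp\to\mathcal I_x^\sharp$ is bijective.

Define the *type* of $\gamma\in G_x$ to be the pair consisting of $c(\gamma)$ and the germ of $y\mapsto r(\gamma(y))$ at $x$. Two elements have the same type exactly when they lie in the same coset of $\mathcal I$. Give $\gamma\zeta\in G^\sharp$ the type of $\gamma$, and use the same definitions for $G'$.

By (4), $\kappa^\sharp$ preserves types. The same argument applied to $\phi^{-1}$ shows that every type occurring in $G$ occurs in $G'$. So $\kappa^\sharp$ induces a bijection on cosets as well as on the groups $(\mathcal I'_x)^\sharp$. It is therefore bijective. It is continuous and commutes with the source maps, which are local homeomorphisms, so it is a homeomorphism. This proves (1).

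**Step 5: exact reconstruction.** In case (a), (R4) gives $\kappa(G')\subset G$. By Lemma 3.2 and the five lemma, each $\mathcal I'_x\to\mathcal I_x$ is bijective. The argument of Step 4 then shows that $\kappa:G'\to G$ is an isomorphism.

In case (b), use $\rho_0$ in place of $\rho$, with the bases supplied by $\mathcal W\cong X\times\mathbb Z^d$. We used (R3) only for conjugations by $G$ and for the maps $j_y$. Conjugations preserve the bases by hypothesis. The maps $j_y$ preserve them near $x$, provided $L$ is chosen with $W(L)=W(\mathcal I_x)$. So Steps 2 and 3 give a continuous homomorphism $G'\to G$, and it is an isomorphism as in case (a). ∎

*Proof of Corollary C.* Part (1) is the one-unit case of Theorem A. For (2), each $W(\mathcal I_x)$ is a subgroup of the central subgroup $W(H)$. For $w\in W(H)$, the set $\{x:w\in W(\mathcal I_x)\}$ is open and invariant. By minimality it is empty or all of $X$. So condition (b) holds. ∎

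## 5. Proof of Theorem B

**Lemma 5.1.** *Let $H$ be a group, $\alpha\in\operatorname{Aut}H$ and $g\in H$. Suppose that $u\simeq g\alpha(u)$ for some unitary $u\in C_r^*H$, but that no $h\in H$ satisfies $h=g\alpha(h)$. Then the conclusion of Theorem B holds for $H$.*

*Proof.* Let $T=\{1,2\}\times H\times\{1,2\}$ be the transitive discrete groupoid with two units and isotropy $H$. Define an automorphism of $T$ by
$$\beta_g(i,h,j)=(i,g_i\alpha(h)g_j^{-1},j),\qquad g_1=g,\quad g_2=1.$$
Let $G(g)$ be the mapping torus $[0,1]\times T/\big((0,t)\sim(1,\beta_g(t))\big)$, with fibrewise operations. It is an étale groupoid whose unit space is two circles. Its isotropy is open, with fibres $H$. We have
$$C_r^*(G(g))=\{f\in C([0,1],M_2(C_r^*H)):f(1)=\beta_g(f(0))\},$$
where $\beta_g=\operatorname{Ad}(\operatorname{diag}(g,1))\circ\alpha$. The diagonal consists of the loops of scalar diagonal matrices.

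Choose a path of unitaries $(u_t)$ from $u$ to $g\alpha(u)$. Pointwise conjugation by $\operatorname{diag}(u_t,1)$ is an isomorphism $C_r^*(G(1))\to C_r^*(G(g))$ that fixes the diagonal.

The connected components of $G(g)$ correspond to the orbits of $\beta_g$. The source map is injective on a component exactly when the orbit is a fixed point. So $G(1)$ has such a component outside its isotropy, coming from $(1,1,2)$. The groupoid $G(g)$ has none, because $h=g\alpha(h)$ has no solution. Hence $G(1)\not\cong G(g)$. ∎

### The groups $H_k$ with $k$ odd

Let $g=[x,y]=z^k$, and define $\alpha(x)=x$, $\alpha(y)=y^{-1}$, $\alpha(z)=z^{-1}$. Then
$$g\,\alpha(x^ay^bz^n)=x^ay^{-b}z^{k-n}.$$
As $k$ is odd, $h=g\alpha(h)$ has no solution in $H_k$.

Let $\alpha'$ be the automorphism of $C^*H_k$ given by $x\mapsto-x$, $y\mapsto-y^{-1}$, $z\mapsto z^{-1}$. Varying the two scalar factors connects it to $\alpha$. Put $x_\pm=x\pm x^*$ and $y_\pm=y\pm y^*$, and consider the self-adjoint element
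$$a=x_++y_++\tfrac i2(x_-y_--y_-x_-).$$
This is a version of the gapped $\pi$-flux Hamiltonian of solid-state physics. It satisfies $\alpha'(a)=-a$.

View $C^*H_k$ as an algebra over $C^*(g)=C(\mathbb T)$. In the fibre $g=-1$, the generators $x$ and $y$ anticommute, and hence so do the three summands of $a$. In that fibre,
$$a^2=x_+^2+y_+^2+(4-x_+^2)(4-y_+^2)\ge4,$$
because $x_+^2$ and $y_+^2$ commute and have spectrum in $[0,4]$. By upper semicontinuity of the fibre norms, $a^2\ge1$ in all fibres over some arc $J$ centred at $-1$.

Let $p=f(a)$, where $f(t)=\min(1,\max(0,(1+t)/2))$. Then $\alpha'(p)=1-p$, and $p$ is a projection in each fibre over $J$. Choose a degree-one map $\omega:\mathbb T\to\mathbb T$ that equals $1$ off $J$ and commutes with complex conjugation. Put
$$u=\omega(g)p+1-p.$$
This element is unitary in every fibre, so it is unitary. Moreover,
$$\alpha'(u)=\omega(g)^*(1-p)+p=\omega(g)^*u.$$
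Thus $u=\omega(g)\alpha'(u)\simeq g\alpha(u)$, and Lemma 5.1 applies.

### Nilpotent groups outside $\mathcal N$

By Lemma 5.1 with $\alpha=\mathrm{id}$ and $u=1$, it suffices to find $g\ne1$ in $H\cap U_0(C^*H)$. A nontrivial torsion element will do, since it has finite spectrum. For torsion-free groups we use the next lemma.

**Lemma 5.2.** *Let $F$ be the free nilpotent group of class three on $x,y$. Then $[x,[x,y]]^n\in U_0(C^*F)$ for some $n\ge1$.*

*Proof.* We use the following results, where $\mathcal Z$ is the Jiang–Su algebra.

1. A twisted group C\*-algebra of a nilpotent group is simple if no nontrivial finite conjugacy class is regular for the cocycle [BO, Theorem 3.1]. An element is regular if its canonical unitary commutes with those of its centraliser.
2. The C\*-algebra of a finitely generated nilpotent group has finite nuclear dimension [EM].
3. A separable, simple, unital, infinite-dimensional C\*-algebra of finite nuclear dimension is $\mathcal Z$-stable [Wi].
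4. A separable $C_0(Y)$-algebra with $\mathcal Z$-stable fibres is $\mathcal Z$-stable, if $Y$ is metrisable and finite-dimensional [HRW, Theorem 4.6].
5. Extensions of separable $\mathcal Z$-stable algebras are $\mathcal Z$-stable [TW, Theorem 4.3].
6. If $I$ is $\mathcal Z$-stable, a unitary in its unitisation with trivial $K_1$-class is homotopic to $1$ (Jiang; see [Hu, §2]).

Let $N$ be the rational Mal'cev completion of $F$, with lower central series $N\supset N_2\supset N_3$. Then $N_3\cong\mathbb Q^2$ and $N_2/N_3\cong\mathbb Q$. The group $N$ is the increasing union of the subgroups $F_m=\langle x^{1/m!},y^{1/m!}\rangle\cong F$. By (2), and permanence under inductive limits and quotients, every quotient of $C^*N$ has finite nuclear dimension.

Let $I$ be the kernel of $C^*N\to C^*(N/N_2)$. It is an extension built from the two algebras $C_0(\widehat Z\setminus\{1\})C^*P$, where
$$(P,Z)=(N,N_3)\quad\text{or}\quad(N/N_3,\,N_2/N_3).$$
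The fibre of either algebra at $\chi\ne1$ is a twisted group algebra of $P/Z$. An element of $P/Z$ with finite conjugacy class is central. If $g\in P$ represents a nontrivial central element of $P/Z$, then $[g,P]=Z$. So $\chi([g,\cdot])\ne1$, and that element is not regular. By (1) and (3), the fibres are $\mathcal Z$-stable. Since $\dim\widehat Z\le2$, results (4) and (5) show that $I$ is $\mathcal Z$-stable.

The unitary $z=[x,y]$ lies in $1+I$. Conjugation by a unitary multiplier acts trivially on $K_1(I)$, so $[x,z]$ has trivial class there. By (6), $[x,z]\in U_0(C^*N)$. Hence $[x,z]\in U_0(C^*F_m)$ for some $m$. Under $F_m\cong F$, this element corresponds to $[x,[x,y]]^{(m!)^3}$. ∎

Now let $H$ be torsion-free nilpotent of class at least three. We claim that $H$ has a two-generator subgroup of class exactly three.

By Levi's theorem, a torsion-free group satisfying the law $[a,[a,b]]=1$ has class at most two. So some subgroup $L=\langle a,b\rangle$ has class at least three. Choose one of least such class, with lower central series $(L_i)$, and put $z=[a,b]$.

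For $g\in L$, the group $\langle g,z\rangle$ has smaller class than $L$, so $[g,[g,z]]=1$. The map
$$(g,h)\mapsto[g,[h,z]]\in L_4/L_5$$
is bilinear and vanishes on the diagonal. It is also symmetric, by the Jacobi identity. Its values generate $L_4/L_5$, so this group has exponent at most two and is finite. All later lower central factors are then finite as well. So $L_4$ is finite, and hence trivial. This proves the claim.

After exchanging $a$ and $b$ if necessary, $[a,[a,b]]\ne1$. Apply Lemma 5.2 through the homomorphism $F\to L\le H$. It gives a nontrivial element $[a,[a,b]]^n$ of $H\cap U_0(C^*H)$. This completes the proof of Theorem B. ∎
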